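\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}

\title{\bf Sharp Rates and a Limit Law for the Bahadur Remainder in High Quantile Regression of Tail Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a high quantile regression estimator is approximated by its linear form when the errors are heteroskedastic and tail dependent. Let $k_n\to\infty$ be the expected number of observations above the target quantile, and suppose that the design is bounded and the marginal tail density is smooth. If the tail adversarial stability coefficients decay like $l^{-\lambda}$ with $\lambda>2$, the Bahadur remainder is $O_p\{k_n^{-(\lambda-2)/(4\lambda-4)}\}$. If they decay geometrically, it is $O_p\{k_n^{-1/4}(\log k_n)^{1/2}\}$. Neither rate can be improved, and neither requires a conditional density or consistency of the estimator. For $\lambda>3$, under local anti-clustering and convergence conditions, we show that the exact order is $k_n^{-1/4}$ and obtain a mixed normal limit whose variance depends on ties within extremal clusters. We also remove the factor $\log n$ from the bound of Zhang, Wu and Gao (2026) under a subset of their assumptions.
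\end{abstract}

\section{Introduction}

Regression effects at high quantiles are studied in problems such as the changing intensity of tropical cyclones \citep{EKJ} and the extrapolation of heavy-tailed responses \citep{WLH}. To compare such effects across levels, one usually replaces each estimator by a weighted count of exceedances. At level $1-\alpha_n$ only about $k_n=n\alpha_n$ observations are exceedances, and in a time series they arrive in clusters. It is therefore important to know the size of the error caused by the replacement, which is called the Bahadur remainder.

For a fixed quantile of independent data, the standardized remainder has order $n^{-1/4}$ in probability and a mixed normal limit \citep{Bah,Kie}. Second-order results for $L_1$ regression with independent errors were given by \citet{Kni} and \citet{Arc98}, and \citet{Arc96} related the order of the remainder for $U$-quantiles to a local variance. Dependent data at fixed levels were treated by \citet{Wu05b,Wu07} and \citet{Kul}. At levels approaching one, \citet{GH} gave high-probability bounds of order $k_n^{-1/4}(\log k_n)^{3/4}$ for sample quantiles of independent data, and \citet{Che} and \citet{Z21} developed first-order theory for regression. \citet{LP} linearize a local intermediate quantile under geometric contraction and a conditional density bound. The closest work is that of \citet{ZWG}, hereafter ZWG. For heteroskedastic regression with tail adversarially stable errors, their Theorem 3.1 bounds the remainder by
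\begin{equation}\label{eq:ZWG}
O_p\left[\frac{r_n^{1/2}\log n}{k_n^{1/4}}+\frac{r_n}{\tau_n}\left\{1+\frac{|f_n'(0)|}{f_n(0)}\right\}\right].
\end{equation}
Here $r_n$ is the largest norm of a standardized regressor, $\tau_n$ is the convergence rate of the estimator, and $f_n$ is the error density. The theorem assumes $\tau_n\to\infty$ and a smooth one-step conditional distribution. The bound tends to zero only if $k_n/(\log n)^4\to\infty$. For Fr\'echet tails of index $\kappa$, the condition on $\tau_n$ requires $k_n/n^{2/(\kappa+2)}\to\infty$. The smoothness condition fails for moving maxima, whose conditional distributions have atoms.

We improve this theorem in three ways. First, we bound the remainder in terms of the expected number of nearby observations that fall in a narrow window around the quantile. This needs neither a conditional density nor $\tau_n\to\infty$. It gives rates under polynomial and geometric tail adversarial stability, and we construct processes that attain them. Second, under a subset of the assumptions of ZWG, we prove (\ref{eq:ZWG}) without the factor $\log n$. Third, we find the limiting distribution of the remainder, which applies in particular to moving maxima. To our knowledge, neither the optimal rates nor the limit law were previously available for tail dependent data.

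Our main argument couples the series to long independent blocks and controls the score process through the second moment of a single count per block. Random entropy bounds for blocks were used in extreme value theory by \citet{DR}, and the passage from the score to the estimator is a quantitative version of the convexity argument of \citet{Pol}. The second improvement keeps the martingale decomposition of \citet{Wu07} and ZWG but uses the variance of each link in the chaining.

Section 2 gives the model. Section 3 contains the upper and lower bounds, Section 4 the limit law and its application to moving maxima, and Section 5 a discussion. All proofs are in the Supplementary Material that follows.

\section{Setting and Framework}

We use the model of ZWG and suppress the index $n$ on individual observations. Let
\[
y_i=x_i^\top\beta_n+\gamma_ie_i,\qquad e_i=G_n(\F_i),\qquad \F_i=(\ldots,\epsilon_{i-1},\epsilon_i),
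\]
for $i=1,\ldots,n$. The regressors $x_i\in\R^p$ and scales $\gamma_i>0$ are deterministic, $p$ is fixed, and the innovations $\epsilon_j$ are independent and identically distributed (i.i.d.). The distribution function $F_n$ of $e_i$ satisfies $F_n(0)=1-\alpha_n$. Throughout,
\[
\alpha_n\to0,\qquad k_n=n\alpha_n\to\infty .
\]
Suppose that $\Sigma_n=n^{-1}\sum_ix_ix_i^\top$ is invertible, and put
\[
z_i=\Sigma_n^{-1/2}x_i,\quad \varphi_n=\Sigma_n^{1/2}\beta_n,\quad r_n=\max_i|z_i|,\quad \tilde\Sigma_n=n^{-1}\sum_i\gamma_i^{-1}z_iz_i^\top .
\]
Let $\psi(u)=1-\alpha_n-\one\{u\le0\}$ and $\rho(u)=u\psi(u)$. The estimator $\hat\varphi_n$ is any measurable minimizer of $\sum_i\rho(y_i-z_i^\top\varphi)$ \citep{KB}. With $f_n=F_n'$ and $\tau_n=k_n^{1/2}f_n(0)/\alpha_n$, the linear form and the remainder are
\[
S_n=k_n^{-1/2}\sum_{i=1}^n\psi(e_i)z_i,\qquad
R_n=\tau_n\tilde\Sigma_n(\hat\varphi_n-\varphi_n)-S_n .
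\]
This $R_n$ is the quantity that ZWG bound by (\ref{eq:ZWG}).

Dependence is measured by coupling \citep{Wu05a,Z21}. Let $\F_l^\star$ be $\F_l$ with $\epsilon_0$ replaced by an independent copy, and let $e_l^\star=G_n(\F_l^\star)$. We take $\theta(l)$, $l\ge0$, to be numbers such that, for some $\alpha_0\in(0,1)$ and all large $n$,
\begin{equation}\label{eq:tas}
\sup_{0<a\le\alpha_0}\pr\{e_l^\star\le F_n^{-1}(1-a)\mid e_l>F_n^{-1}(1-a)\}\le\theta(l)\quad\text{for all } l,
\end{equation}
and we write $\Theta(l)=\sum_{j\ge l}\theta(j)$. The tail adversarial stability condition $\mathrm{TAS}_2$ says that one can choose $\theta$ with $\sum_l\theta(l)^{1/2}<\infty$. It is implied by $\mathrm{TAS}_q$ for any $q\ge2$. For $\theta(l)\asymp l^{-\lambda}$, the sum is finite exactly when $\lambda>2$.

Our running example is the moving-maximum process of \citet{HPY},
\begin{equation}\label{eq:mm}
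e_i=X_i-Q_n,\qquad X_i=\max_{l\ge0}a_l\epsilon_{i-l}.
\end{equation}
Here $\pr(\epsilon_0\le x)=\exp(-x^{-\kappa})$ for $x>0$, $a_l\ge0$, $0<\sum_la_l^\kappa<\infty$, and $Q_n$ is the $(1-\alpha_n)$-th quantile of $X_i$. Suppose that $a_l>0$ for some $l\ge1$. Given $\F_0$, the law of $X_1$ then has an atom at $\max_{l\ge1}a_l\epsilon_{1-l}$, and this point falls in any given neighborhood of $Q_n$ with positive probability. So (\ref{eq:mm}) does not satisfy the conditional smoothness assumed by ZWG, although they use it to illustrate their rate.

\section{Sharp High Quantile Bahadur Representation}

For $c>0$, define the window $I_n(c)=[-cr_n/\tau_n,\,cr_n/\tau_n]$, and let $h_n=r_nk_n^{-1/2}$. We assume the following.
\begin{itemize}
\item[(A1)] $\sum_l\theta(l)^{1/2}<\infty$.
\item[(A2)] $f_n(0)>0$, and there is a sequence $b_n\to0$ such that, for every $c$, $F_n$ is continuously differentiable on $I_n(c)$ for large $n$ and
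$\sup_{u\in I_n(c)}|f_n(u)/f_n(0)-1|=O(b_n)$.
\item[(A3)] $h_n\to0$.
\item[(A4)] $c_{\gamma,1}\le\gamma_i\le c_{\gamma,2}$ for all $i$ and large $n$, where $0<c_{\gamma,1}\le c_{\gamma,2}<\infty$.
\end{itemize}

All four conditions follow from those of Lemma 3.3 of ZWG. In particular, if the supremum in (A2) tends to zero for every $c$, a diagonal argument produces $b_n$. For exponential and Fr\'echet distributions one can take $b_n=h_n$. We do not assume $\tau_n\to\infty$, and the conditions are invariant under rescaling of the errors. By (A4), the eigenvalues of $\tilde\Sigma_n$ lie in $[1/c_{\gamma,2},1/c_{\gamma,1}]$.

The window has probability $\pi_n(c)=\pr\{e_0\in I_n(c)\}\sim2c\alpha_nh_n$, so it is a vanishing fraction of the tail. The remainder is governed by the \emph{local cluster size}
\[
D_n(c,m)=\sum_{l=0}^{m-1}\pr\{e_l\in I_n(c)\mid e_0\in I_n(c)\}\in[1,m].
\]
It can stay close to one even when exceedances are strongly clustered. For $t\in\R^p$, let
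\[
g_i(t)=\one\{\gamma_ie_i\le z_i^\top t/\tau_n\},\qquad \Delta_i(t)=g_i(t)-g_i(0),
\]
\[
W_n(t)=k_n^{-1/2}\sum_{i=1}^nz_i\{\Delta_i(t)-E\Delta_i(t)\}.
\]
We write $\|\cdot\|$ for the $L^2$ norm. The first lemma collects consequences of (\ref{eq:tas}).

\begin{lemma}\label{lem:couple}
Assume (A1)--(A3) and fix $c$. The following hold for all large $n$.
\begin{itemize}
\item[(i)] Let $e_i'$ be $e_i$ recomputed with all $\epsilon_j$, $j\le i-l$, replaced by independent copies. Then
$E|\one\{e_i\le u\}-\one\{e_i'\le u\}|\le4\alpha_n\Theta(l)$ for $u\in I_n(c)$.
\item[(ii)] If $J$ is an interval whose finite endpoints lie in $I_n(c)$, $J'$ is a Borel set and $l\ge1$, then
$|\cov(\one\{e_0\in J'\},\one\{e_l\in J\})|\le8\alpha_n\Theta(l)$.
\item[(iii)] $\|\sum_iv_i\psi(e_i)\|\le C(\alpha_n\sum_iv_i^2)^{1/2}$ for all real weights $v_i$. In particular, $S_n=O_p(1)$.
\end{itemize}
\end{lemma}

The next lemma is the main estimate. It has no logarithmic factor, and the dimension enters only through the constant.

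\begin{lemma}\label{lem:max}
Assume (A1)--(A4), fix $c$, and let $c'=(c+1)/c_{\gamma,1}$. There is a constant $C$ such that, for all large $n$, all $1\le m\le n$ and all $\delta\in(0,1)$,
\[
E\sup_{|t|\le c}|W_n(t)|\le C\left[\{h_nD_n(c',m)\}^{1/2}+\delta+k_n^{1/2}\Theta(m)/\delta\right].
\]
\end{lemma}

With ties, many residuals can vanish at the minimizer, so the usual bound on the score there is unavailable. The following deterministic lemma replaces it.

\begin{lemma}\label{lem:convex}
Let $A(t)$ be a subgradient at $t$ of a convex function on $\R^p$, and let $H$ be symmetric with eigenvalues in $[\underline c,\overline c]\subset(0,\infty)$. There is $K=K(\underline c,\overline c)$ with the following property. Let $t_0\in\R^p$ and $\eta>0$. Suppose that every point at distance $K\eta$ from $t_0$ is within $\eta$ of some $t$ with $|A(t)-H(t-t_0)|\le\eta$. Then every minimizer is within $2K\eta$ of $t_0$.
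\end{lemma}

These lemmas give the general representation.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). Then $R_n=o_p(1)$. Moreover, if $1\le m_n\le n$ and $D_n(c,m_n)=O(D_n)$ for every $c$, then
\begin{equation}\label{eq:main}
R_n=O_p\left[(h_nD_n)^{1/2}+\{k_n^{1/2}\Theta(m_n)\}^{1/2}+b_n\right].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rates}
Assume (A1)--(A4).
\begin{itemize}
\item[(i)] If $r_n=O(1)$ and $\theta(l)=O(l^{-\lambda})$ with $\lambda>2$, then
\[R_n=O_p\{k_n^{-(\lambda-2)/(4\lambda-4)}+b_n\}.\]
\item[(ii)] If $\theta(l)$ decays geometrically, then
\[R_n=O_p\{r_n^{1/2}k_n^{-1/4}(\log k_n)^{1/2}+b_n\}.\]
\item[(iii)] If some $m_n\le n$ satisfies $k_n\Theta(m_n)=O(r_n)$ and $D_n(c,m_n)=O(1)$ for every $c$, then
\[R_n=O_p(r_n^{1/2}k_n^{-1/4}+b_n).\]
\end{itemize}
\end{corollary}

Parts (i) and (ii) use no information on dependence beyond (\ref{eq:tas}). Both rates are optimal for every intermediate sequence of levels, even in the intercept model.

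\begin{theorem}\label{thm:lower}
Let $x_i=\gamma_i=1$, and let $\hat\varphi_n$ be the $(\lfloor k_n\rfloor+1)$-th largest observation, which minimizes the criterion. For each $\lambda>2$ there is an array with uniform marginals such that (A1)--(A4) hold with $b_n=0$ and $\theta(l)=8l^{-\lambda}$ for $l\ge1$, and
\[
\liminf_{n\to\infty}\pr\{|R_n|>c_0k_n^{-(\lambda-2)/(4\lambda-4)}\}>0
\]
for some $c_0>0$. The same statement holds with $\theta(l)=8\exp(-l)$ and the rate $k_n^{-1/4}(\log k_n)^{1/2}$.
\end{theorem}

So even geometric stability does not by itself give the rate $k_n^{-1/4}$ of independent data. The arrays in the proof have long runs of tied values, but only inside the window. These runs are too rare to affect the first-order limit, yet they dominate the remainder.

Condition (A1) allows $\Theta(m)$ to decay so slowly that (\ref{eq:main}) is uninformative. The assumptions of ZWG compensate with smoothness of $\iota_n(u;\F_i)=\pr(e_{i+1}>u\mid\F_i)$. The next theorem treats that setting.

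\begin{theorem}\label{thm:smooth}
Assume (A1)--(A4) and $r_n/\tau_n\to0$. Suppose that, for some $\varepsilon_0>0$, $\iota_n(u;\F_i)$ is $p$ times differentiable in $|u|\le\varepsilon_0$. Suppose also that, for $q=1,\ldots,p$, $\sup_{|u|\le\varepsilon_0}\|\iota_n^{(q)}(u;\F_0)\|<\infty$ and
\begin{equation}\label{eq:pred}
\sum_{i\ge0}\sup_{|u|\le\varepsilon_0}\big\|E\{\iota_n^{(q)}(u;\F_i)\mid\F_0\}-E\{\iota_n^{(q)}(u;\F_i^\star)\mid\F_0^\star\}\big\|=O(\alpha_n^{1/2}).
\end{equation}
Then $R_n=O_p(r_n^{1/2}k_n^{-1/4}+r_n/\tau_n+b_n)$.
\end{theorem}

Every hypothesis of Theorem \ref{thm:smooth} is among those of Theorem 3.1 of ZWG, while their uniform bound on the conditional density is not needed. Their condition on $f_n'$ gives $|f_n'(u)|\le C|f_n'(0)|$ on $I_n(c)$, so one may take $b_n\le(r_n/\tau_n)|f_n'(0)|/f_n(0)$. Hence, whenever their theorem applies, (\ref{eq:ZWG}) holds with $\log n$ deleted.

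\section{Limiting Distribution of the Remainder}

\subsection{Asymptotic Theory}

We now identify the limit of $k_n^{1/4}R_n$ under the following additional conditions.
\begin{itemize}
\item[(B1)] $r_n=O(1)$, $b_n=o(k_n^{-1/4})$, and $\theta(l)=O(l^{-\lambda})$ with $\lambda>3$.
\item[(B2)] For every $c$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{L<l\le k_n^{1/2}}\pr\{e_l\in I_n(c)\mid e_0\in I_n(c)\}=0.
\]
\item[(B3)] For each $l\ge1$ there is $\chi_l\ge0$ such that, for every $c$ and uniformly over intervals $J,J'\subset I_n(c)$,
\[
\pr(e_0\in J,e_l\in J')=\chi_l\,\pr(e_0\in J\cap J')+o(\alpha_nk_n^{-1/2}).
\]
\item[(B4)] $\cov(S_n)\to\Gamma$, and for each $l\in\mathbb Z$ the empirical distribution of $(z_i,\gamma_i,z_{i+l},\gamma_{i+l})$ converges weakly to a law $P_l$.
\end{itemize}

Condition (B2) is a local version of the usual anti-clustering conditions for exceedances. It excludes the arrays of Theorem \ref{thm:lower}. In (B3), $\chi_l$ is the limiting probability that an observation in the window is repeated at lag $l$, up to a difference negligible relative to the window.

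For instance, suppose that (A1)--(A4) and (B1) hold and that $(e_0,e_l)$ has a density bounded by $Cf_n(0)^2/\alpha_n$ on $I_n(c)^2$, uniformly in $l\ge1$. By Lemma \ref{lem:couple}(ii), the conditional probability in (B2) is at most $\pi_n(c)+C\min\{k_n^{-1/2},k_n^{1/2}\Theta(l)\}$. Its sum over $1\le l\le k_n^{1/2}$ tends to zero because $\lambda>3$. So (B2) and (B3) hold with $\chi_l=0$.

Put $\chi_0=1$, $\chi_{-l}=\chi_l$ and $\mu(a,b)=\min(|a|,|b|)\one\{ab>0\}$. Writing $(z,\gamma,\bar z,\bar\gamma)$ for the variable of integration, define $\tilde\Sigma=\int\gamma^{-1}zz^\top dP_0$ and
\[
\Xi(s,t)=\sum_{l\in\mathbb Z}\chi_l\int z\bar z^\top\mu(z^\top s/\gamma,\ \bar z^\top t/\bar\gamma)\,dP_l .
\]

\begin{theorem}\label{thm:limit}
Assume (A1)--(A4) and (B1)--(B4). Let $S\sim N(0,\Gamma)$ and $Z\sim N(0,\mathrm I_p)$ be independent, and let $T=\tilde\Sigma^{-1}S$. Then
\[
(S_n,\ k_n^{1/4}R_n)\to_d\big(S,\ \Xi(T,T)^{1/2}Z\big).
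\]
If $\Gamma\ne0$, the second component of the limit is nonzero almost surely, so $k_n^{-1/4}$ is the exact order of $R_n$.
\end{theorem}

\subsection{Application to Moving-Maximum Processes}

For the process (\ref{eq:mm}), let $w_l=a_l^\kappa/\sum_ja_j^\kappa$ and
\[
\sigma^2=\sum_{j,j'\ge0}\min(w_j,w_{j'}),\qquad \chi=\sum_{j,j'\ge0}w_j\one\{w_j=w_{j'}\}.
\]

\begin{corollary}\label{cor:mm}
Assume (\ref{eq:mm}), (A4), $r_n=O(1)$ and $w_l=O(l^{-\lambda})$.
\begin{itemize}
\item[(i)] If $\lambda\ge3$, or if $\lambda>2$ and $k_n=O(n^{2/3})$, then $R_n=O_p(k_n^{-1/4})$.
\item[(ii)] Suppose that $\lambda>3$ and that $\max_i\{|z_i-z(i/n)|+|\gamma_i-\gamma(i/n)|\}\to0$ for continuous functions $z$ and $\gamma$ on $[0,1]$. Then the conclusion of Theorem \ref{thm:limit} holds with $\Gamma=\sigma^2\mathrm I_p$ and
\[
\Xi(t,t)=\chi\int_0^1z(u)z(u)^\top\frac{|z(u)^\top t|}{\gamma(u)}\,du .
\]
\end{itemize}
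\end{corollary}

Part (ii) covers polynomial trends, every tail index $\kappa$, and sequences $k_n$ that diverge arbitrarily slowly. In the intercept model it reads
\[
k_n^{1/4}R_n\to_d(\chi|S|)^{1/2}Z,\qquad S\sim N(0,\sigma^2).
\]
When $\chi=\sigma=1$, this is the mixed normal law of \citet{Kie}. The two constants measure different features of dependence. For $X_i=\max(\epsilon_i,a\epsilon_{i-1})$, the constant $\sigma^2=1+2\min(1,a^\kappa)/(1+a^\kappa)$ is continuous in $a$. In contrast, $\chi=1$ for $a\ne1$ and $\chi=2$ for $a=1$.

\section{Discussion}

The first-order behavior of a high quantile regression estimator depends on clusters of exceedances. Its Bahadur remainder depends in addition on clusters within a much narrower window. Tail adversarial stability limits these local clusters, and Corollary \ref{cor:rates} and Theorem \ref{thm:lower} give the precise worst case under polynomial and geometric decay. For the homogeneity test of ZWG, linearization is needed only in the form $R_n=o_p(1)$ at each level. By Theorem \ref{thm:main}, that step requires no conditional smoothness and no lower bound on the growth of $k_n$.

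Our results are in probability, for a deterministic design of fixed dimension. We do not know whether Theorem \ref{thm:limit} extends to $2<\lambda\le3$, or whether Corollary \ref{cor:rates}(i) remains true with at most a logarithmic loss uniformly over quantile levels.

\section*{Supplementary Material: Technical Proofs}

We write $\alpha,k,\tau,h$ for $\alpha_n,k_n,\tau_n,h_n$, and take $n$ large. Constants $C$ may depend on $c$, $p$ and the constants in the assumptions. We use repeatedly that
\[
\sum_i|z_i|^2=np,\qquad r_n\ge1,\qquad f_n(0)/\tau=\alpha k^{-1/2}.
\]
The processes below are jointly Borel in the data and a Euclidean index, so their suprema are measurable on the completed probability space. We abbreviate \citet{VW} to VW.

\subsection*{S.1\quad Proofs of Lemmas \ref{lem:couple} and \ref{lem:convex}}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
For $u\in I_n(c)$, put $a=1-F_n(u)$. Then $a\le2\alpha\le\alpha_0$. Also $F_n^{-1}(1-a)=u$, because $F_n$ is strictly increasing on $I_n(c+1)$. Since $e_l$ and $e_l^\star$ have the same law,
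\begin{equation}\label{eq:one}
E|\one\{e_l\le u\}-\one\{e_l^\star\le u\}|=2\pr(e_l^\star\le u<e_l)\le4\alpha\theta(l).
\end{equation}

For (i), replace the innovations at lags $l,\ldots,N$ one at a time. By (\ref{eq:one}), this changes $g=\one\{e_i\le u\}$ by at most $4\alpha\Theta(l)$ in $L^1$. Replacing all the remaining lags at once changes it by at most $2E|g-E(g\mid\epsilon_{i-N},\ldots,\epsilon_i)|$. This tends to zero as $N\to\infty$ by martingale convergence.

For (ii), replace all $\epsilon_j$ with $j\le0$ in $e_l$. The result is independent of $e_0$, and (i) applies at each finite endpoint of $J$.

For (iii), let $\mathcal P_j=E(\cdot\mid\F_j)-E(\cdot\mid\F_{j-1})$. If $X_i$ is $\F_i$-measurable and square integrable, orthogonality of martingale differences gives
\begin{equation}\label{eq:proj}
\Big\|\sum_i(X_i-EX_i)\Big\|\le\sum_{l\ge0}\Big(\sum_i\|\mathcal P_{i-l}X_i\|^2\Big)^{1/2}.
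\end{equation}
By Jensen's inequality, $\|\mathcal P_{i-l}X_i\|$ is at most the $L^2$ change in $X_i$ caused by resampling $\epsilon_{i-l}$. Take $X_i=v_i\psi(e_i)$ and use (\ref{eq:one}) and (A1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Suppose that a minimizer $\hat t$ has $d=|\hat t-t_0|>2K\eta$, and let $u=(\hat t-t_0)/d$. Choose $t=t_0+K\eta u+v$ with $|v|\le\eta$ and $|A(t)-H(t-t_0)|\le\eta$. Then
\[
u^\top A(t)\ge(K\underline c-\overline c-1)\eta,\qquad |A(t)|\le(K\overline c+\overline c+1)\eta .
\]
Since $\hat t-t=(d-K\eta)u-v$, for $K$ large enough
\[
A(t)^\top(\hat t-t)\ge\{K(K\underline c-\overline c-1)-(K\overline c+\overline c+1)\}\eta^2>0 .
\]
By the subgradient inequality, the function is strictly larger at $\hat t$ than at $t$, a contradiction.
\end{proof}

\subsection*{S.2\quad Proof of Lemma \ref{lem:max}}

We introduce a second block length $m'\le m$, which is needed in S.6. Indices with $z_i=0$ contribute nothing and are ignored. Write $I=I_n(c')$ and $\pi=\pi_n(c')$.

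\paragraph{Step 1: blocks.}
Let $B_j=\{i\le n:(j-1)m<i\le jm\}$. For $i\in B_j$, let $e_i'$ be $e_i$ recomputed with all innovations of index at most $(j-1)m-m'$ replaced by a fresh i.i.d.\ sequence. Use one such sequence for each $j$, independently over $j$. Then $(e_i')_{i\in B_j}$ has the law of $(e_i)_{i\in B_j}$. The odd-numbered blocks are mutually independent, and so are the even-numbered ones.

Put $u_i=z_i/|z_i|$, $\xi_i=\tau\gamma_ie_i/|z_i|$ and $\xi_i'=\tau\gamma_ie_i'/|z_i|$, so that $g_i(t)=\one\{\xi_i\le u_i^\top t\}$. For $s=(t,a)$ in $\mathcal S=\{|t|\le c,\ |a|\le1\}$, define
\[
g_i'(s)=\one\{\xi_i'\le u_i^\top t+a\},\qquad \Delta_i'(s)=g_i'(s)-g_i'(0).
\]
Note that $\Delta_i'(s)=0$ unless $e_i'\in I$. By (A2),
\begin{equation}\label{eq:lip}
E|g_i'(s)-g_i'(\tilde s)|\le C\alpha k^{-1/2}|z_i||s-\tilde s|.
\end{equation}
For real weights $v=(v_i)$, let
\[
V_j(s)=\sum_{i\in B_j}v_i\Delta_i'(s),\qquad V(s;v)=k^{-1/2}\sum_j\{V_j(s)-EV_j(s)\},
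\]
\[
Y_j=\sum_{i\in B_j}|v_i|\one\{e_i'\in I\},\qquad Y^2=\sum_jY_j^2 .
\]

\paragraph{Step 2: a maximal inequality.}
Using $2|v_iv_{i'}|\le v_i^2+v_{i'}^2$ and stationarity,
\begin{equation}\label{eq:Y}
EY^2\le2\pi D_n(c',m)\sum_iv_i^2 .
\end{equation}
Fix the data and suppose that $Y>0$. Let $Q$ place mass $Y_j|v_i|/Y^2$ at $(u_i,\xi_i')$ for each $i\in B_j$ with $e_i'\in I$. This is a probability measure. Let $H_s$ be the half-space $\{(u,\xi):\xi\le u^\top t+a\}$. Then
\begin{align}
d^2(s,\tilde s)&:=\sum_j\{V_j(s)-V_j(\tilde s)\}^2\nonumber\\
&\le\sum_jY_j\sum_{i\in B_j}|v_i||g_i'(s)-g_i'(\tilde s)|=Y^2Q(H_s\triangle H_{\tilde s}).\label{eq:metric}
\end{align}
Half-spaces form a Vapnik--\v Cervonenkis class, so their $L^2(Q)$ covering numbers at radius $\varepsilon<1$ are at most $(C/\varepsilon)^C$, uniformly in $Q$ (VW, Theorem 2.6.4). The covering numbers of $(\mathcal S,d)$ therefore satisfy
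\begin{equation}\label{eq:entropy}
\mathcal N(\varepsilon)\le(CY/\varepsilon)^C\ \text{ for }\varepsilon\le Y,\qquad \mathcal N(\varepsilon)=1\ \text{ for }\varepsilon>Y.
\end{equation}
For independent processes $V_j$ that vanish at one point, symmetrization and Dudley's inequality (VW, Lemma 2.3.6 and Corollary 2.2.8) give
\[
E\sup_s\Big|\sum_j\{V_j(s)-EV_j(s)\}\Big|\le CE\int_0^\infty\{\log\mathcal N(\varepsilon)\}^{1/2}d\varepsilon .
\]
Apply this separately to the odd and even blocks. By (\ref{eq:entropy}), each integral is at most $CY$. With (\ref{eq:Y}) and $\pi\le C\alpha h$, we obtain
\begin{equation}\label{eq:V}
E\sup_{s\in\mathcal S}|V(s;v)|\le C\Big\{hD_n(c',m)\,n^{-1}\sum_iv_i^2\Big\}^{1/2}.
\end{equation}

\paragraph{Step 3: return to the original series.}
Call $i$ \emph{bad} if $\one\{\xi_i\le\ell\delta\}\ne\one\{\xi_i'\le\ell\delta\}$ for some integer $\ell$ with $|\ell\delta|\le c+1$. By Lemma \ref{lem:couple}(i) and a union bound, this has probability at most $C\alpha\Theta(m')/\delta$.

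Suppose that $i$ is not bad. Then $g_i(0)=g_i'(0)$. For $|t|\le c$, choose $\ell$ with $\ell\delta\le u_i^\top t<(\ell+1)\delta$. Comparison at these two levels gives $g_i'(t,-\delta)\le g_i(t)\le g_i'(t,\delta)$, and $g_i'(t,0)$ lies between the same bounds. Hence, for every $i$,
\[
|\Delta_i(t)-\Delta_i'(t,0)|\le g_i'(t,\delta)-g_i'(t,-\delta)+2\cdot\one\{i\text{ bad}\}.
\]
Let $W_n'(t)$ be $W_n(t)$ computed from the $e_i'$. The two processes have the same centering. Multiply the last display by $k^{-1/2}|z_i|$, sum over $i$, and use (\ref{eq:lip}). With $v^+=(|z_i|)$, this gives
\begin{equation}\label{eq:transfer}
\sup_{|t|\le c}|W_n(t)-W_n'(t)|\le\sup_{|t|\le c}|V(t,\delta;v^+)-V(t,-\delta;v^+)|+C\delta+\mathcal B_n,
\end{equation}
where $\mathcal B_n=2k^{-1/2}\sum_i|z_i|\one\{i\text{ bad}\}$ satisfies $E\mathcal B_n\le Ck^{1/2}\Theta(m')/\delta$.

Now take $m'=m$, and apply (\ref{eq:V}) to $v^+$ and to each coordinate of $(z_i)$. This proves the lemma.\qed

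\subsection*{S.3\quad Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:rates}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\hat t=\tau(\hat\varphi_n-\varphi_n)$ and $\tilde t=\tilde\Sigma_n^{-1}S_n=O_p(1)$, so that $R_n=\tilde\Sigma_n(\hat t-\tilde t)$. The point $\hat t$ minimizes the convex function $\tau k^{-1/2}\sum_i\rho(\gamma_ie_i-z_i^\top t/\tau)$, which has the subgradient
\[
A_n(t)=k^{-1/2}\sum_iz_i\{g_i(t)-(1-\alpha)\}.
\]
We have $A_n(0)=-S_n$. By (A2), $EA_n(t)=\tilde\Sigma_nt+O(b_n)$ uniformly on bounded sets. Thus
\begin{equation}\label{eq:score}
A_n(t)=\tilde\Sigma_n(t-\tilde t)+W_n(t)+O(b_n),\qquad |t|\le c .
\end{equation}

For fixed $t$, the norm $\|\mathcal P_{i-l}\Delta_i(t)\|$ is at most $\|\Delta_i(t)\|\le C(\alpha h)^{1/2}$. By (\ref{eq:one}), it is also at most $C\{\alpha\theta(l)\}^{1/2}$. So (\ref{eq:proj}) and dominated convergence give
\[
\|W_n(t)\|\le C\sum_{l\ge0}\min\{h,\theta(l)\}^{1/2}\to0 .
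\]
Fix a small $\eta>0$, and choose $c$ so that $|\tilde t|\le c-1$ with probability close to one. On a fixed finite $\eta$-net of the ball $\{|t|\le c\}$, the last two terms of (\ref{eq:score}) are $o_p(1)$. Lemma \ref{lem:convex} with $t_0=\tilde t$ gives $|\hat t-\tilde t|\le2K\eta$ with probability close to one. Hence $R_n=o_p(1)$.

The same argument with a shrinking net proves the following.

\smallskip\noindent
$(*)$ \emph{Let $\eta_n\to0$ be positive with $b_n\le\eta_n$. Suppose that, for every $c$, the ball $\{|t|\le c\}$ has $\eta_n$-nets $T_n$, contained in a fixed bounded set, with $\sup_{t\in T_n}|W_n(t)|=O_p(\eta_n)$. Then $R_n=O_p(\eta_n)$.}

\smallskip\noindent
Indeed, choose $M\ge1$ so that the last two terms of (\ref{eq:score}) total at most $M\eta_n$ on $T_n$ with probability close to one. Then use Lemma \ref{lem:convex} with $\eta=M\eta_n$.

Let $\eta_n$ be the bound in (\ref{eq:main}). Along a subsequence on which $\eta_n$ is bounded away from zero, (\ref{eq:main}) follows from $R_n=o_p(1)$. We may therefore assume $\eta_n\to0$. Lemma \ref{lem:max} with $\delta=\eta_n$ gives $\sup_{|t|\le c}|W_n(t)|=O_p(\eta_n)$, and $(*)$ applies.
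\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In (i), $h\asymp k^{-1/2}$ and $\Theta(l)=O(l^{1-\lambda})$. Splitting the sum at $l=h^{-1/(\lambda-1)}$ gives
\begin{equation}\label{eq:Lambda}
\sum_{l\ge1}\min\{h,\Theta(l)\}=O\{k^{-(\lambda-2)/(2\lambda-2)}\}.
\end{equation}
With $\pi=\pi_n(c)\asymp\alpha h$, Lemma \ref{lem:couple}(ii) gives
\[
\pi D_n(c,m)\le\pi+m\pi^2+\sum_{l\ge1}\min\{\pi,8\alpha\Theta(l)\}.
\]
Take $m=\lceil k^{\lambda/(2\lambda-2)}\rceil$ and divide by $\alpha$. Then $hD_n(c,m)=O\{k^{-(\lambda-2)/(2\lambda-2)}\}$. Also $k^{1/2}\Theta(m)=O\{k^{(1-\lambda)/2}\}=O(k^{-1/2})$. Now (\ref{eq:main}) gives (i).

For (ii), take $m=\lceil C\log k\rceil$ with $C$ so large that $k\Theta(m)\le1$, and use $D_n(c,m)\le m$. For (iii), note that $k^{1/2}\Theta(m_n)=O(h)$.
\end{proof}

\subsection*{S.4\quad Proof of Theorem \ref{thm:lower}}

Let $L=\lfloor k^{1/(2\lambda-2)}\rfloor$ in the polynomial case and $L=\lfloor(\log k)/2\rfloor$ in the geometric case. In both cases $L\to\infty$ and $L=o(k^{1/2})$. Put $v=\alpha k^{-1/2}$ and $\mathcal A=(1-\alpha,1-\alpha+v]$. Define $q$ by $1-(1-q)^L=v$, so that $q\sim v/L$ and $q\le2v/L$.

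Let $\omega_j\sim\mathrm{Bernoulli}(q)$, let $\zeta_j$ be uniform on $\mathcal A$, and let $U_j$ be uniform on $[0,1]\setminus\mathcal A$, all independent. The triple $(\omega_j,\zeta_j,U_j)$ can be generated from an innovation $\epsilon_j$ whose law does not depend on $n$. Set $y_i=\zeta_j$ if $j$ is the latest time in $(i-L,i]$ with $\omega_j=1$, and set $y_i=U_i$ if there is no such time. Then $y_i$ is uniform on $[0,1]$. With $e_i=y_i-(1-\alpha)$, we have $\tau=1/v$ and $b_n=0$.

\paragraph{Stability.}
Resampling $\epsilon_0$ does not affect $y_l$ for $l\ge L$. For $1\le l<L$, it can do so only if $\omega_0=1$ or $\omega_0^\star=1$. For $a\ge\alpha/2$, the conditional probability in (\ref{eq:tas}) is therefore at most $4q/\alpha$.

For $a<\alpha/2$, the level $1-a$ lies above $\mathcal A$. The event $y_l^\star\le1-a<y_l$ then forces $y_l=U_l$ and $\omega_0^\star=1$. As $\omega_0^\star$ is independent of $y_l$, the conditional probability is at most $q$.

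In both cases the bound is at most $8k^{-1/2}/L$. For $1\le l<L$, this is at most $8l^{-\lambda}$ or $8\exp(-l)$, according to the choice of $L$.

\paragraph{The remainder.}
Let $M=\sum_{j=1}^n\omega_j$. Its mean is asymptotic to $k^{1/2}/L\to\infty$, so $LM/k^{1/2}\to1$ in probability. The probability that two runs of length $L$ meeting the sample overlap, or that a run crosses an end of the sample, is $O(nLq^2+Lq)=O(\alpha/L+v)\to0$. Outside this event, the observations in $\mathcal A$ consist of $M$ i.i.d.\ uniform values, each repeated $L$ times.

Let $M_1$ be the number of observations above $\mathcal A$. Given the $\omega_j$, and outside the exceptional event, $M_1$ is binomial with parameters $n-LM$ and $(\alpha-v)/(1-v)$. Its conditional mean is $k-k^{1/2}+o_p(k^{1/2})$ and its conditional variance is $k\{1+o_p(1)\}$. Hence $(k-M_1)/k^{1/2}\to_dN(1,1)$.

Put $J=\lceil(\lfloor k\rfloor+1-M_1)/L\rceil$. It follows that there are events $\mathcal E_n$, determined by the $\omega_j$ and $U_j$, with $\liminf\pr(\mathcal E_n)>0$ and with these properties: the exceptional event does not occur, $M\ge k^{1/2}/(2L)$, and $M/5\le J\le4M/5$.

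Condition on the $\omega_j$ and $U_j$, and work on $\mathcal E_n$. Then $S_n$ is constant, since all of $\mathcal A$ lies above $1-\alpha$. The estimator is the $J$-th largest of the $M$ uniform values, so $\tau(\hat\varphi_n-\varphi_n)$ has the $\mathrm{Beta}(M-J+1,J)$ distribution. By Stirling's formula, its density is at most $CM^{1/2}$. For small $\varepsilon>0$, the conditional probability of $|R_n|\le\varepsilon M^{-1/2}$ is thus at most $1/2$. Since $M\le2k^{1/2}/L$ with probability tending to one,
\[
\liminf_{n\to\infty}\pr\{|R_n|>c_0L^{1/2}k^{-1/4}\}>0
\]
for some $c_0>0$. The two choices of $L$ give the two assertions.\qed

\subsection*{S.5\quad Proof of Theorem \ref{thm:smooth}}

Write $d_n=r_n/\tau$, and work on the cube $\mathcal C=[-c,c]^p$. Let
\[
\phi_i(t)=E\{g_i(t)\mid\F_{i-1}\}=1-\iota_n\{z_i^\top t/(\gamma_i\tau);\F_{i-1}\}.
\]
The argument of $\iota_n$ lies in $[-\varepsilon_0,\varepsilon_0]$, because $d_n\to0$.

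\paragraph{The predictable part.}
This step follows \citet{Wu07}. For weights $v$, put
\[
N_v(t)=\sum_iv_i[\phi_i(t)-\phi_i(0)-E\{\phi_i(t)-\phi_i(0)\}].
\]
The derivative $\iota_n^{(p)}$ is almost surely integrable, so the lower derivatives are absolutely continuous. Applying the fundamental theorem of calculus in each coordinate, and then Fubini's theorem, gives
\[
\sup_{\mathcal C}|N_v|\le\sum_{\emptyset\ne G\subset\{1,\ldots,p\}}\int_{[-c,c]^G}\Big|\sum_iv_i\{\partial_G\phi_i(t_G,0)-E\partial_G\phi_i(t_G,0)\}\Big|\,dt_G .
\]
Here $\partial_G$ differentiates once in each coordinate of $G$, and the other coordinates are set to zero. Each $\partial_G\phi_i$ equals $\iota_n^{(|G|)}$ times a deterministic factor of size $O(d_n^{|G|})=O(d_n)$. The $i$-th summand of (\ref{eq:pred}) bounds $\sup_u\|\mathcal P_0\iota_n^{(q)}(u;\F_i)\|$. So (\ref{eq:proj}) yields
\begin{equation}\label{eq:N}
E\sup_{\mathcal C}|N_v|\le Cd_n\Big(\alpha\sum_iv_i^2\Big)^{1/2}.
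\end{equation}
Fix a coordinate $b$, and let $M(t)=k^{-1/2}\sum_iz_{ib}\{g_i(t)-\phi_i(t)\}$. By (\ref{eq:N}), the $b$-th coordinate of $W_n(t)$ is $M(t)-M(0)+O_p(d_n)$, uniformly on $\mathcal C$.

\paragraph{The martingale part.}
Let $s,t\in\mathcal C$ differ only in coordinate $\ell$, with $t_\ell>s_\ell$. Then
\[
|g_i(t)-g_i(s)|=\mathrm{sign}(z_{i\ell})\{g_i(t)-g_i(s)\}.
\]
The martingale $M(t)-M(s)$ has increments bounded by $h$. With $v_i=|z_i|^2\mathrm{sign}(z_{i\ell})$, its predictable quadratic variation is at most
\[
k^{-1}\sum_iv_i\{\phi_i(t)-\phi_i(s)\}\le Ch|t-s|+2k^{-1}\sup_{\mathcal C}|N_v|.
\]
Since $\sum_iv_i^2\le npr_n^2$, (\ref{eq:N}) shows that the last term is $O_p(hd_n)$. So, given $\varepsilon>0$, there are a constant $C_1$ and an event of probability at least $1-\varepsilon$ on which the variation is at most $C_1h(|t-s|+d_n)$ for all such pairs.

We use the inequality of \citet{Fre}. A martingale $M^\circ$ started at zero, with increments bounded by $h$ and predictable variation $V^\circ$, satisfies
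\[
\pr(|M^\circ|\ge x,\ V^\circ\le V_0)\le2\exp\{-x^2/(2V_0+2hx)\}.
\]
The right side is at most $2\exp(-y)$ when $x=2(V_0y)^{1/2}+4hy$.

Let $T_j=\mathcal C\cap(c2^{-j}\mathbb Z)^p$. This grid has at most $C2^{jp}$ nearest-neighbor edges. Apply the inequality to each edge with $y=C_2(j+1)$. For large $C_2$, the failure probabilities sum to at most $\varepsilon$ over all edges and all $j$.

Each point of $T_j$ is joined to $T_{j-1}$ by at most $p$ edges of $T_j$, and each point of $T_0$ is joined to the origin by at most $p$ edges. Take $J=\lceil\log_2(1/h)\rceil$. With probability at least $1-2\varepsilon$,
\begin{align*}
\max_{t\in T_J}|M(t)-M(0)|&\le C\sum_{j=0}^J\big[\{(j+1)h(2^{-j}+d_n)\}^{1/2}+(j+1)h\big]\\
&\le C\{h^{1/2}+(hd_nJ^3)^{1/2}+hJ^2\}\le C(h^{1/2}+d_n).
\end{align*}
The last step uses $(hd_nJ^3)^{1/2}\le d_n+hJ^3$ and $hJ^3=O(h^{1/2})$. The mesh of $T_J$ is $O(h)$, so $(*)$ applies with $\eta_n=h^{1/2}+d_n+b_n$.\qed

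\subsection*{S.6\quad Proof of Theorem \ref{thm:limit}}

Choose $1/(\lambda-1)<\nu'<\nu<1/2$. Use the construction of S.2 with $m'=\lceil k^{\nu'}\rceil$ and $m=\lceil k^{\nu}\rceil$. Then
\[
m'/m\to0,\qquad m/k^{1/2}\to0,\qquad k\Theta(m')\to0,\qquad n\pi\asymp k^{1/2}.
\]
By (B2), $D_n(c',m)=O(1)$.

Let $B_j^\circ=\{i\in B_j:i\le jm-m'\}$. The vectors $(e_i')_{i\in B_j^\circ}$ are mutually independent, because they use disjoint sets of innovations. At most $nm'/m$ indices lie outside the $B_j^\circ$. For bounded weights, (\ref{eq:V}) shows that these indices contribute $o_p(k^{-1/4})$ to $V(s;v)$, uniformly in $s$. By Lemma \ref{lem:couple}(iii), they contribute $o_p(1)$ to $S_n$. By Lemma \ref{lem:couple}(i), replacing $e_i$ by $e_i'$ in the rest of $S_n$ costs $O\{k^{1/2}\Theta(m')\}\to0$ in $L^1$. Hence
\[
S_n=\sum_jS_{nj}+o_p(1),\qquad S_{nj}=k^{-1/2}\sum_{i\in B_j^\circ}z_i\psi(e_i').
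\]

\paragraph{Step 1: equicontinuity.}
For bounded weights, let $Z_{nj}(s)=k^{-1/4}\sum_{i\in B_j^\circ}v_i\Delta_i'(s)$. By Theorem 2.11.1 of VW, the sum $\sum_j(Z_{nj}-EZ_{nj})$ of independent processes is asymptotically equicontinuous on $\mathcal S$ if, for all $\varepsilon>0$ and $\delta_n\downarrow0$,
\begin{itemize}
\item[(a)] $\sum_jE[\sup_s|Z_{nj}(s)|^2\one\{\sup_s|Z_{nj}(s)|>\varepsilon\}]\to0$;
\item[(b)] $\sup_{|s-\tilde s|<\delta_n}\sum_jE\{Z_{nj}(s)-Z_{nj}(\tilde s)\}^2\to0$;
\item[(c)] $\int_0^{\delta_n}\{\log\mathcal N_n(x)\}^{1/2}dx\to0$ in probability.
\end{itemize}
Here $\mathcal N_n$ is the covering number for the random semimetric $[\sum_j\{Z_{nj}(s)-Z_{nj}(\tilde s)\}^2]^{1/2}$.

Let $N_j$ be the number of $i\in B_j$ with $e_i'\in I$. Of the $N_j^2$ ordered pairs of these indices, at most $(2L+1)N_j$ are at distance $L$ or less. If $N_j>4L+2$, at least half of the pairs are therefore farther apart than $L$. Consequently,
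\begin{equation}\label{eq:UI}
k^{-1/2}\sum_jE[N_j^2\one\{N_j>4L+2\}]\le C\sum_{L<l<m}\pr(e_l\in I\mid e_0\in I).
\end{equation}
By (B2), the right side vanishes as $n\to\infty$ and then $L\to\infty$.

Since $\sup_s|Z_{nj}(s)|\le Ck^{-1/4}N_j$, this proves (a). For (b), split according to whether $N_j\le4L+2$ and use (\ref{eq:lip}). The sum in (b) is then at most $C(4L+2)|s-\tilde s|$ plus a constant times the left side of (\ref{eq:UI}). Condition (c) follows from (\ref{eq:entropy}), because $k^{-1/4}Y=O_p(1)$ by (\ref{eq:Y}).

Thus $k^{1/4}V(\cdot\,;v)$ is asymptotically equicontinuous, both for $v^+$ and for the coordinates of $(z_i)$. Choose $\varepsilon_n\to0$ with $k\Theta(m')/\varepsilon_n\to0$, and put $\delta=\varepsilon_nk^{-1/4}$ in (\ref{eq:transfer}). All three terms there are $o_p(k^{-1/4})$. Hence, uniformly in $|t|\le c$,
\[
k^{1/4}W_n(t)=\sum_j\{W_{nj}(t)-EW_{nj}(t)\}+o_p(1),\qquad W_{nj}(t)=k^{-1/4}\sum_{i\in B_j^\circ}z_i\Delta_i'(t,0),
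\]
and $k^{1/4}W_n$ is asymptotically equicontinuous.

\paragraph{Step 2: covariances.}
Within a block, the coupled and original series have the same law. At each fixed lag, the proportion of pairs of indices that do not lie in a common $B_j^\circ$ tends to zero. Lemma \ref{lem:couple}(ii), $\sum_l\Theta(l)<\infty$ and dominated convergence therefore give $\sum_j\cov(S_{nj})\to\Gamma$.

Next, $\sum_j|EW_{nj}(s)||EW_{nj}(t)|\le Cm\pi\to0$. Up to a null set, $\Delta_i(t)$ is $\mathrm{sign}(z_i^\top t)$ times the indicator that $e_i$ lies between $0$ and $z_i^\top t/(\gamma_i\tau)$. By (A2) and (B3), for each fixed $l$ and uniformly in $i$,
\[
E\{\Delta_i(s)\Delta_{i+l}(t)\}=\alpha k^{-1/2}\{\chi_l\,\mu(z_i^\top s/\gamma_i,\ z_{i+l}^\top t/\gamma_{i+l})+o(1)\}.
\]
By (B2), the lags $|l|>L$ make a negligible contribution as $L\to\infty$. Conditions (B2) and (B3) also give $\sum_l\chi_l<\infty$. Since $\alpha/k=1/n$ and $\mu$ is continuous, (B4) yields
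\[
\sum_j\cov\{W_{nj}(s),W_{nj}(t)\}\to\Xi(s,t).
\]

Finally, $|\cov\{\psi(e_i),\Delta_{i+l}(t)\}|$ is at most $C\alpha h$ for all $l$, and at most $8\alpha\Theta(|l|)$ for $l\ne0$. By (\ref{eq:Lambda}) and $\lambda>3$,
\[
\Big|\sum_j\cov\{S_{nj},W_{nj}(t)\}\Big|\le Ck^{1/4}\Big[h+\sum_{l\ge1}\min\{h,\Theta(l)\}\Big]=O\{k^{1/4-(\lambda-2)/(2\lambda-2)}\}\to0 .
\]

The Lindeberg condition holds for the $W_{nj}$ by (a), and for the $S_{nj}$ because $|S_{nj}|\le Cm/k^{1/2}\to0$. The Lindeberg--Feller theorem and Step 1 now show that $(S_n,k^{1/4}W_n)$ converges weakly to $(S,\mathbb W)$, in the uniform topology on each ball. Here $\mathbb W$ is a continuous centered Gaussian process with covariance $\Xi$, independent of $S$.

\paragraph{Step 3: the estimator.}
Let $t_0=\tilde t-\tilde\Sigma_n^{-1}W_n(\tilde t)$, so that $t_0=\tilde t+O_p(k^{-1/4})$. By (\ref{eq:score}),
\[
A_n(t)-\tilde\Sigma_n(t-t_0)=W_n(t)-W_n(\tilde t)+O(b_n)
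\]
on bounded sets. Fix $\varepsilon>0$. By equicontinuity and (B1), the right side is $o_p(k^{-1/4})$ uniformly on the sphere $|t-t_0|=K\varepsilon k^{-1/4}$. Lemma \ref{lem:convex} with $\eta=\varepsilon k^{-1/4}$ then shows that $\hat t-t_0=o_p(k^{-1/4})$. Therefore
\[
k^{1/4}R_n=-k^{1/4}W_n(\tilde\Sigma_n^{-1}S_n)+o_p(1).
\]
As $\tilde\Sigma_n\to\tilde\Sigma$, the continuous mapping theorem gives the joint limit $\{S,-\mathbb W(T)\}$, which has the stated law.

Every term in the series for $t^\top\Xi(t,t)t$ is nonnegative, since $\mu$ vanishes unless its arguments have the same sign. The term $l=0$ equals $\int\gamma^{-1}|z^\top t|^3dP_0$. It is positive for $t\ne0$, because $\int zz^\top dP_0=\mathrm I_p$. If $\Gamma\ne0$, then $T\ne0$ almost surely, and the last assertion follows.\qed

\subsection*{S.7\quad Proof of Corollary \ref{cor:mm}}

The density $f$ of $X_i$ satisfies $f(Q_n)/\alpha\sim\kappa/Q_n$ and $f'(x)/f(x)=O(1/x)$ as $x\to\infty$. So $Q_n+I_n(c)$ has relative width $O(k^{-1/2})$, and (A2) holds with $b_n=k^{-1/2}$.

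Transform to $\bar X_i=X_i^\kappa/\sum_ja_j^\kappa=\max_lw_l\bar\epsilon_{i-l}$, where the $\bar\epsilon_j=\epsilon_j^\kappa$ are unit Fr\'echet. The maximum is attained almost surely, by the Borel--Cantelli lemma. For $y\ge1$,
\[
\pr(\bar X_l^\star\le y<\bar X_l)\le\pr(w_l\bar\epsilon_0>y)\le w_l/y,\qquad \pr(\bar X_l>y)\ge1/(2y).
\]
We may therefore take $\theta(l)=2w_l$.

The window becomes an interval $\bar I=[y,y']$ with $y\sim1/\alpha$ and $y'/y\to1$. Write $\nu(J)=\int_Jx^{-2}dx$. For intervals $J\subset\bar I$ and $0\le w\le1$,
\[
\exp(-1/y)\,w\nu(J)\le\pr(w\bar\epsilon_0\in J)\le w\nu(J).
\]
In particular, $\nu(\bar I)\sim\pi_n(c)$. Distinguishing whether the two maxima come from different innovations or from the same one, we obtain, for intervals $J,J'\subset\bar I$ and $l\ge1$,
\begin{equation}\label{eq:pair}
\pr(\bar X_0\in J,\bar X_l\in J')\le\nu(\bar I)^2+\sum_{j\ge0}\pr(w_j\bar\epsilon_0\in J,\ w_{j+l}\bar\epsilon_0\in J').
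\end{equation}
It follows that
\[
\pr\{e_l\in I_n(c)\mid e_0\in I_n(c)\}\le C\Big\{\pi_n(c)+\sum_{j\ge l}w_j\Big\}.
\]
For $\lambda>2$, this gives (B2). It also gives $D_n(c,m)=O(1)$ for $m=\lceil n/k^{1/2}\rceil$. For this $m$, $k\Theta(m)\le Ck(n/k^{1/2})^{1-\lambda}$, which is bounded under either hypothesis of (i). Corollary \ref{cor:rates}(iii) proves (i).

For (ii), fix $l\ge1$ and put $\chi_l=\sum_jw_j\one\{w_j=w_{j+l}\}$. The $j$-th summand in (\ref{eq:pair}) is at most $w_j\nu(\bar I)$. If $w_j\ne w_{j+l}$, it vanishes for large $n$, because $y'/y\to1$. By dominated convergence, the right side of (\ref{eq:pair}) is at most $\chi_l\nu(J\cap J')+o\{\nu(\bar I)\}$, uniformly in $J$ and $J'$.

Conversely, for each $j$ with $w_j=w_{j+l}$, consider the event that $w_j\bar\epsilon_{-j}\in J\cap J'$ and all terms of $\bar X_0$ and $\bar X_l$ involving other innovations are below $y$. These events are disjoint, and the $j$-th has probability at least $\exp(-3/y)w_j\nu(J\cap J')$. This proves (B3), with $\sum_{l\in\mathbb Z}\chi_l=\chi$.

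Finally, for $x>0$ and $l\ge0$,
\[
\pr(\bar X_0\le x,\bar X_l\le x)=\exp\Big[-\Big\{2-\sum_j\min(w_j,w_{j+l})\Big\}\Big/x\Big].
\]
Hence $\alpha^{-1}\cov\{\psi(e_0),\psi(e_l)\}\to\sum_j\min(w_j,w_{j+l})$. For every $l$, the law $P_l$ is that of $\{z(U),\gamma(U),z(U),\gamma(U)\}$ with $U$ uniform on $[0,1]$, and $\int_0^1z(u)z(u)^\top du=\mathrm I_p$. Lemma \ref{lem:couple}(ii) and dominated convergence give $\Gamma=\sigma^2\mathrm I_p$. The formula for $\Xi(t,t)$ follows from $\mu(a,a)=|a|$.\qed

\end{document}
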